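\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\chow}{\mathcal{C}_{3,D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\chara}{\operatorname{char}}

\begin{document}
\title{Wronskians, rich points, and a short proof of the Guth--Zahl theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guth and Zahl proved that $n$ curves of bounded degree in three-space have
$O(n^{3/2})$ intersection points, unless many of them lie on a doubly ruled
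surface or the characteristic is small. We give a short proof of their full
structure theorem. One Wronskian determinant replaces the generalized flecnode
polynomials, the generalized Cayley--Monge--Salmon theorem, and the quantitative
ascending chain condition. For curves of degree at most $D$, the surface that we
find has degree at most $12D^2$.
\end{abstract}

\section{Introduction}
Call a point \emph{rich} for a set of curves if it lies on at least two of them.
A set of $n$ lines in a plane can have on the order of $n^2$ rich points. So can
$n$ lines on a hyperboloid, or $n$ circles on a torus. Each of these surfaces is
covered twice over by the curves in question, and one can ask whether such a
surface lies behind every example with many rich points. Guth and Katz
\cite{GK} showed that it does for lines in $\RR^3$. Guth and Zahl then treated
curves of bounded degree over any field.

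\begin{thm}[Guth--Zahl {\cite[Theorem 1.2]{GZ}}]\label{GZthm}
For each $D$ there are $c_1,C_1,C_2>0$ with the following property. Let $\cL$ be
a set of $n$ irreducible curves of degree at most $D$ in $k^3$, where $k$ is a
field with $\chara k=0$ or $n\le c_1(\chara k)^2$. If $A\ge C_1n^{1/2}$ and
$\cL$ has more than $C_2An$ rich points, then at least $A$ curves of $\cL$ lie
on an irreducible surface of degree at most $100D^2$.
\end{thm}

Their main result \cite[Theorem 3.8]{GZ} adds that when the curves come from a
constructible family, the surface is doubly ruled by that family. This paper
gives a short proof of the stronger result, with $c_1=C_1=1$ and with $12D^2$ in
place of $100D^2$. The precise statement is Theorem \ref{main}, at the end of
Section \ref{familiesSec}.

\subsection{Proof sketch and main ideas}
Degree reduction places many of the curves on an irreducible surface $Z$ whose
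degree $d$ is small compared with $n^{1/2}$. The main step is Proposition
\ref{key}: if $d>12D^2$, then all points at which two curves of degree at most
$D$ in $Z$ meet lie on a second surface of degree $O_D(d)$. B\'ezout's theorem
then leaves too little room for the rich points, so $d\le 12D^2$.

The second surface comes from a count of parameters. There are about $E^3/6$
monomials of degree at most $E$, while vanishing to order $s$ at a point of $Z$
imposes only about $s^2/2$ conditions. With $E=12D^2$, we can therefore find a
polynomial $f_y$ of degree at most $E$ that vanishes on $Z$ to order exactly
$s=2DE+1$ at a general point $y\in Z$. By Cramer's rule, its coefficients have
degree $O_D(d)$ in $y$.

Differentiating at most $DE$ times in the parameter $y$ gives polynomials of
degree at most $E$ that still vanish to order more than $DE$ at $y$. They must
vanish on every curve of degree at most $D$ in $Z$ through $y$. Now fix a point
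$z$, and regard $f_y(z)$ as a function of $y$. We have just seen that it vanishes
to order at least $DE+1$ along every such curve through $z$. If there are two
curves, it vanishes to order at least $2DE+2>s$ at $z$. This jump in order is
detected by a determinant of degree $O_D(d)$. It does not matter whether the
curves are tangent or singular at $z$.

We never need to deduce from an order of tangency bounded independently of $d$
that a curve lies in $Z$. The constructible family enters only after $d$ has
been bounded, and at that point the double ruling follows from Chevalley's
theorem.

\subsection{Previous work}
The outer frame of our proof, which consists of pruning, degree reduction and the
choice of one component, comes from \cite{GK,GZ}. For lines, Guth and Katz
\cite{GK} and Koll\'ar \cite{Kollar} study the resulting surface with Salmon's
flecnode polynomial. Guth and Zahl develop a theory of flecnodes for curves in
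\cite[Sections 4--10 and Appendix A]{GZ}. Our Sections \ref{orderSec} and
\ref{wronskianSec} replace that theory, and Corollary \ref{dichotomy} keeps only
a bounded-degree case of their observation that constructible conditions are
contagious. Walsh \cite{Walsh} bounds rich points in every dimension in terms of
concentration on varieties of arbitrary degree. To pass to doubly ruled surfaces,
he refers to the flecnodes of \cite{GZ}.

Differentiating a family of highly singular divisors in the parameter direction
is a technique of Ein, K\"uchle and Lazarsfeld \cite[Section 2]{EKL}, who trace
it to diophantine approximation. The related principle that a surface with small
Seshadri constants is fibred by curves is due to Nakamaye \cite{Nakamaye} and
Hwang and Keum \cite{HK}. Those results concern very general points of complex
varieties. What we add is a bound, linear in $d$, for the degree of an equation
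of the exceptional set, valid also in large positive characteristic. Lemma
\ref{wronskian} follows the classical proof that linearly independent functions
have a nonzero generalized Wronskian. Our proof of degree reduction borrows the
random ordering used for bootstrap percolation in \cite{ABW,Reichman}.

No result of these papers is assumed. Besides basic facts about dimension and
smooth surfaces, we use the theorems of B\'ezout and Chevalley, and the Chow
variety that is needed to state the theorem.

\section{Constructible families of curves}\label{familiesSec}
Throughout, $D$ is a positive integer and $K$ is an algebraically closed field.
We put $p=\chara K$ if this is positive, and $p=\infty$ otherwise. A
\emph{curve} is an irreducible algebraic curve in $K^3$, and $Z(f)$ is the zero
set of a polynomial $f$.

A subset of $K^a$ is \emph{constructible of complexity at most $C$} if it is a
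Boolean combination of sets $Z(f_j)$ with $\sum_j\deg f_j\le C$.

\begin{thm}[Chevalley]\label{chevalley}
If $Y\subset K^a\times K^b$ is constructible of complexity at most $C$, then its
projection to $K^a$ is constructible, with complexity bounded in terms of $a$,
$b$ and $C$ only.
\end{thm}

This is quantifier elimination for algebraically closed fields
\cite[Theorem 3.2.2]{Marker}, with the coefficients of the $f_j$ treated as
variables.

As in \cite{GZ}, families of curves are subsets of the affine Chow variety
$\chow\subset K^{\nu}$, where $\nu=\nu(D)$; see \cite[Lecture 21]{Harris}. We use
only the following facts. Its points represent distinct curves of degree at most
$D$, and both $\chow$ and $\{(\gamma,z)\in\chow\times K^3: z\in\gamma\}$ are
constructible of complexity $O_D(1)$.

\subsection{Surfaces doubly ruled by curves}
\begin{defn}
Let $\cC\subset\chow$ be constructible. An irreducible surface $Z\subset K^3$ is
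\emph{doubly ruled by $\cC$} if each point of some nonempty Zariski open subset
of $Z$ lies on two distinct curves of $\cC$ that are contained in $Z$.
\end{defn}

Such a surface contains arbitrarily large grids \cite[Proposition 3.5]{GZ}. We do
not use this, but we include a short proof in Section \ref{ruledSec} so as to
recover all the information that \cite{GZ} gives about the surface.

\begin{prop}\label{grids}
If $Z$ is doubly ruled by $\cC$, then for each $t\ge1$ it contains distinct
curves $\gamma_1,\dots,\gamma_t,\gamma_1',\dots,\gamma_t'\in\cC$ such that every
$\gamma_i$ meets every $\gamma_j'$.
\end{prop}

\subsection{Statement of the theorem}
A variety in $K^3$ is \emph{defined over} a subfield $k$ if its ideal is
generated by polynomials with coefficients in $k$.

\begin{thm}\label{main}
For all $C,D$ there is a constant $C_2$ with the following property. Let $k$ be a
field with algebraic closure $K$, and let $\cC\subset\chow$ be constructible of
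complexity at most $C$. Let $\cL\subset\cC$ be a set of $n$ curves defined over
$k$, and let $A\ge\max(n^{1/2},n/p)$. Then at least one of the following holds.
\begin{itemize}
\item $\cL$ has at most $C_2An$ rich points in $K^3$.
\item At least $A$ curves of $\cL$ lie on an irreducible surface $Z\subset K^3$
that is defined over $k$, has degree at most $12D^2$, and is doubly ruled by
$\cC$.
\end{itemize}
\end{thm}

In \cite{GZ}, a curve in $k^3$ is regarded as a member of $\cC$ through its
Zariski closure in $K^3$, and this closure is defined over $k$. The surface in
$k^3$ and its extension to $K^3$ are the zero sets of the equation of $Z$.
Finally, $n\le p^2$ implies $n/p\le n^{1/2}$. Thus Theorem \ref{main} contains
\cite[Theorem 3.8]{GZ}, with $c_1=C_1=1$. The case $\cC=\chow$ gives Theorem
\ref{GZthm}.

\section{B\'ezout and orders of vanishing}\label{orderSec}
\begin{thm}[B\'ezout; see {\cite[Theorem I.7.7]{Hartshorne}} and
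{\cite[Example 12.3.1]{Fulton}}]\label{bezout}\leavevmode
\begin{enumerate}
\item[(a)] If a polynomial $f$ does not vanish identically on a curve $\gamma$,
then
\[
\sum_{z\in\gamma}\dim_K\cO_{\gamma,z}/(f)\le(\deg f)(\deg\gamma).
\]
In particular, $f$ has at most $(\deg f)(\deg\gamma)$ zeros on $\gamma$.
\item[(b)] If $f,g$ are coprime polynomials, then $Z(f)\cap Z(g)$ contains at
most $(\deg f)(\deg g)$ curves.
\item[(c)] Two distinct curves of degree at most $D$ have at most $D^2$ common
points.
\end{enumerate}
\end{thm}

Let $T\in K[x_1,x_2,x_3]$ be irreducible of degree $d<p$. Write $Z=Z(T)$ and
$T_i=\partial_iT$. Since $d<p$, we may number the coordinates so that $T_3\ne0$,
and then $T\nmid T_3$. So $U=Z\setminus Z(T_3)$ is a smooth irreducible affine
surface. Let $R$ be its coordinate ring. The derivations
\[
\delta_i=\partial_i-\frac{T_i}{T_3}\,\partial_3\qquad(i=1,2)
\]
annihilate $T$, so they act on $R$ and on its fraction field $K(Z)$.

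At each $z\in U$, the functions $u_i=x_i-z_i$ $(i=1,2)$ are local coordinates.
Taylor expansion embeds $R$ in $K[[u_1,u_2]]$ and turns $\delta_i$ into
$\partial/\partial u_i$. In particular, $\delta_1$ and $\delta_2$ commute. We
write $\delta^\alpha=\delta_1^{\alpha_1}\delta_2^{\alpha_2}$ and
$|\alpha|=\alpha_1+\alpha_2$. For $f\in R$, let $\ord_zf$ be the lowest degree in
the expansion of $f$ at $z$, with $\ord_z0=\infty$. The order of a polynomial
means the order of its restriction to $U$. Since $\delta^\alpha f(z)$ is
$\alpha_1!\,\alpha_2!$ times a Taylor coefficient, for every integer $j\le p$ we
have
\begin{equation}\label{taylor}
\ord_zf\ge j\quad\Longleftrightarrow\quad
\delta^\alpha f(z)=0\ \text{ for all }|\alpha|<j.
\end{equation}

\begin{lemma}\label{orders}
Let $z\in U$.
\begin{enumerate}
\item[(a)] Let $\gamma\subset Z$ be a curve through $z$. A polynomial $f$ with
$\ord_zf>(\deg f)(\deg\gamma)$ vanishes on $\gamma$.
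\item[(b)] A polynomial $f$ with $\ord_zf>d\deg f$ vanishes on $Z$.
\item[(c)] Let $\gamma,\gamma'\subset Z$ be distinct curves through $z$. If
$f\in R$ has order at least $t$ at every point of $(\gamma\cup\gamma')\cap U$,
then $\ord_zf\ge2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathfrak m$ be the maximal ideal of $\cO_{\gamma,z}$. Its powers
decrease strictly, by Nakayama's lemma. If $\ord_zf\ge j$, then
$f|_\gamma\in\mathfrak m^j$, so $\dim_K\cO_{\gamma,z}/(f)\ge j$. Now apply
Theorem \ref{bezout}(a).

(b) Otherwise $Z\cap Z(f)$ contains only finitely many curves. Choose a plane
through $z$, other than $Z$, that contains none of them. Its intersection with
$Z$ contains a curve through $z$ of degree at most $d$. By (a), this curve lies
in $Z(f)$, a contradiction.

(c) We may assume $f\ne0$. A general point $y$ of $\gamma$ is smooth on $\gamma$
and lies on no other component of the divisor of $f$. The coefficient of $\gamma$
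in this divisor is therefore $\ord_yf\ge t$, and likewise for $\gamma'$. Since
$U$ is smooth, the two curves have local equations $h,h'$ at $z$, and $(hh')^t$
divides $f$ in $\cO_{U,z}$. Both $h$ and $h'$ vanish at $z$, so
$\ord_zf\ge2t$.
\end{proof}

\section{A Wronskian that vanishes where curves meet}\label{wronskianSec}
From now on, put
\[
E=12D^2,\qquad s=2DE+1,\qquad N=\binom{E+3}{3},\qquad M_0=N(2s+1)+1.
\]

\begin{prop}\label{key}
Let $T\in K[x_1,x_2,x_3]$ be irreducible of degree $d$, where $d>E$ and $Ed<p$.
Then there is a polynomial $G$ of degree at most $M_0d$, not divisible by $T$,
that vanishes on $\gamma\cap\gamma'$ whenever $\gamma,\gamma'\subset Z(T)$ are
distinct curves of degree at most $D$.
\end{prop}

For the rest of this section we fix such a $T$ and use the notation of Section
\ref{orderSec}. Note that $s<Ed<p$. Let $\mu$ be the vector of the $N$ monomials
in $x_1,x_2,x_3$ of degree at most $E$. The polynomials of degree at most $E$ are
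then the dot products $c\cdot\mu$ with $c\in K^N$. We also regard $\mu$ as an
element of $R^N$, and we differentiate vectors entry by entry.

\subsection{Constructing the Wronskian}
\begin{lemma}\label{wronskian}
There are $g\in R^N$ and a multi-index $\tau$ with $|\tau|=s$ such that
\begin{equation}\label{orthogonal}
g\cdot\delta^\alpha\mu=0\quad\text{for all }|\alpha|<s,
\end{equation}
and such that $\Delta=g\cdot\delta^\tau\mu$ is a nonzero minor of the matrix with
rows $\delta^\alpha\mu$, $|\alpha|\le s$.
\end{lemma}

\begin{proof}
Let $W\subset K(Z)^N$ be the $K(Z)$-span of the $\delta^\alpha\mu$ with
$|\alpha|<s$. It is a proper subspace, because
\[
\dim W\le\binom{s+1}{2}=(DE+1)(2DE+1)\le2D^2(E+1)(E+2)<N.
\]

We claim that $\delta^\tau\mu\notin W$ for some $\tau$ with $|\tau|=s$. If not,
the Leibniz rule shows that $W$ is closed under $\delta_1$ and $\delta_2$, so it
contains every $\delta^\alpha\mu$. Choose a nonzero $v\in R^N$ orthogonal to $W$,
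and a point $z\in U$ with $v(z)\ne0$. The nonzero polynomial $f=v(z)\cdot\mu$
satisfies $\delta^\alpha f(z)=0$ for all $\alpha$. Since $Ed<p$, \eqref{taylor}
gives $\ord_zf>Ed$. By Lemma \ref{orders}(b), $T$ divides $f$. This is impossible
because $\deg f\le E<d$, and the claim follows.

Choose a basis $w_1,\dots,w_r$ of $W$ from among the $\delta^\alpha\mu$ with
$|\alpha|<s$. The matrix with rows $w_1,\dots,w_r,\delta^\tau\mu$ has a nonzero
minor $\Delta$ of size $r+1$. Expanding along the last row gives
$\Delta=g\cdot\delta^\tau\mu$, where $g\in R^N$ has the cofactors in the chosen
columns and zeros elsewhere. Each $g\cdot w_i$ is a determinant with a repeated
row, which proves \eqref{orthogonal}.
\end{proof}

The polynomial $f_y$ of the introduction is $g(y)\cdot\mu$.

\subsection{Two curves force a zero}
\begin{lemma}\label{crossing}
If $z\in U$ lies on two distinct curves $\gamma,\gamma'\subset Z$ of degree at
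most $D$, then $\Delta(z)=0$.
\end{lemma}

\begin{proof}
We first move derivatives from $g$ to $\mu$:
\begin{equation}\label{parts}
\delta^\beta g\cdot\delta^\alpha\mu
=(-1)^{|\beta|}\,g\cdot\delta^{\alpha+\beta}\mu
\qquad\text{whenever }|\alpha|+|\beta|\le s.
\end{equation}
This is trivial for $\beta=0$. Suppose that it holds for $\beta$, and let
$|\alpha|+|\beta|<s$. Then $\delta^\beta g\cdot\delta^\alpha\mu=0$ by
\eqref{orthogonal}. Applying $\delta_i$ gives
$\delta_i\delta^\beta g\cdot\delta^\alpha\mu
=-\delta^\beta g\cdot\delta_i\delta^\alpha\mu$, which is the induction step.

Consider the function $\varphi\in R$ given by $\varphi(y)=g(y)\cdot\mu(z)$. Fix
$y\in\gamma\cap U$ and $\beta$ with $|\beta|\le DE$, and form the polynomial
\[
f=(\delta^\beta g)(y)\cdot\mu .
\]
If $|\alpha|\le DE$, then $|\alpha|+|\beta|<s$, so \eqref{parts} and
\eqref{orthogonal} give $\delta^\alpha f(y)=0$. Hence $\ord_yf>DE$ by
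\eqref{taylor}. Since $\deg f\le E$, Lemma \ref{orders}(a) shows that $f$
vanishes on $\gamma$. In particular,
\[
\delta^\beta\varphi(y)=(\delta^\beta g)(y)\cdot\mu(z)=f(z)=0.
\]
By \eqref{taylor}, it follows that $\varphi$ has order at least $DE+1$ at every
point of $\gamma\cap U$. The same holds for $\gamma'$, so Lemma \ref{orders}(c)
gives $\ord_z\varphi\ge2DE+2>s$. Using \eqref{parts} once more,
\[
0=\delta^\tau\varphi(z)=(\delta^\tau g\cdot\mu)(z)=(-1)^s\Delta(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
It remains to clear denominators. Put $X_i=T_3\partial_i-T_i\partial_3$. For a
polynomial $f$ and $j\ge0$,
\[
\delta_i\bigl(f/T_3^{\,j}\bigr)
=\bigl(T_3\,X_if-jf\,X_iT_3\bigr)/T_3^{\,j+2},
\]
and the new numerator has degree at most $\deg f+2d$. So for $|\alpha|\le s$,
each entry of $T_3^{2s}\delta^\alpha\mu$ agrees on $U$ with a polynomial of
degree at most $E+2sd\le(2s+1)d$. Substitute these polynomials for the entries of
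the minor $\Delta$, and let $G$ be $T_3$ times the resulting determinant. The
minor has size at most $N$, so $\deg G\le M_0d$.

On $U$, the polynomial $G$ equals $\Delta$ times a power of $T_3$. Hence
$T\nmid G$, and $G$ vanishes on $\gamma\cap\gamma'\cap U$ by Lemma
\ref{crossing}. It also vanishes on $Z\setminus U$, because of the factor $T_3$.
\end{proof}

\section{Doubly ruled surfaces}\label{ruledSec}
\subsection{Finding the double ruling}
\begin{cor}\label{dichotomy}
For all $C,D$ there is $M\ge1$ with the following property. Let $\cC\subset\chow$
be constructible of complexity at most $C$, and let $T$ be irreducible of degree
$d$ with $Ed<p$. Let $S$ be the set of points that lie on two distinct curves of
$\cC$ contained in $Z=Z(T)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $d\le E$, and $Z$ is doubly ruled by $\cC$.
\item[(b)] $S\subset Z(G)$ for some polynomial $G$ with $T\nmid G$ and
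$\deg G\le Md$.
\end{enumerate}
\end{cor}

\begin{proof}
If $d>E$, then Proposition \ref{key} gives (b) for any $M\ge M_0$. Suppose that
$d\le E$. A point $z$ belongs to $S$ exactly when
\[
\exists\,\gamma,\gamma'\in\cC:\quad\gamma\ne\gamma',\quad
z\in\gamma\cap\gamma',\quad
\forall x\ \bigl(x\in\gamma\cup\gamma'\Rightarrow T(x)=0\bigr).
\]
By Theorem \ref{chevalley}, $S$ is a Boolean combination of sets $Z(f_j)$ with
$\sum_j\deg f_j\le M$, for some $M\ge M_0$ depending only on $C$ and $D$. Let $G$
be the product of those $f_j$ that are not divisible by $T$. On the nonempty open
set $Z\setminus Z(G)$, each $f_j$ vanishes everywhere or nowhere. So $S$ contains
this set or is disjoint from it. These two cases give (a) and (b).
\end{proof}

\subsection{Grids of curves}
\begin{proof}[Proof of Proposition \ref{grids}]
The set $Y=\{\gamma\in\cC:\gamma\subset Z\}$ is constructible and infinite. Let
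$b\ge1$ be its dimension. Then $I=\{(\gamma,z)\in Y\times Z:z\in\gamma\}$ has
dimension $b+1$. A proper closed subset of $Z$ contains only finitely many
curves, so the part of $I$ above it has dimension at most $b$. Hence a component
of $I$ of dimension $b+1$ dominates $Z$. The curves of $Y$ through a general
point of $Z$ thus form a set of dimension at least $b-1$, and by hypothesis this
set has at least two elements. It follows that
\[
\{(\gamma,\gamma',z)\in Y\times Y\times Z:\ \gamma\ne\gamma',\
z\in\gamma\cap\gamma'\}
\]
has dimension at least $2+2(b-1)=2b$. Its projection to $Y\times Y$ has finite
fibers. The image is therefore constructible of dimension $2b$, and it contains a
nonempty open subset $\Omega$ of $Y_1\times Y_2$, for some $b$-dimensional
irreducible components $Y_1,Y_2$ of $\overline Y$. A general point
$(\gamma_1,\dots,\gamma_t,\gamma'_1,\dots,\gamma'_t)$ of the irreducible variety
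$Y_1^t\times Y_2^t$ has distinct entries and satisfies
$(\gamma_i,\gamma'_j)\in\Omega$ for all $i,j$.
\end{proof}

\section{Proving Theorem \ref{main}}
We use the following explicit form of degree reduction, which is proved in
Appendix \ref{reductionSec}.

\begin{prop}[Degree reduction]\label{reduction}
Let $\cL$ be a set of $n$ curves of degree at most $D$, each containing at least
$B>0$ rich points of $\cL$. Then some nonzero polynomial of degree at most
$3D^4n/B$ vanishes on every curve of $\cL$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M$ from Corollary \ref{dichotomy}, and put
\[
\lambda=2\max(E,M^{1/2}),\qquad C_2=3D^4\lambda,\qquad B=C_2A.
\]
Suppose that $\cL$ has more than $Bn$ rich points. As long as some curve contains
at most $B$ rich points of the current set, delete it. Each deletion destroys at
most $B$ rich points. So we end with a nonempty set $\cL'$, each of whose curves
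contains more than $B$ rich points of $\cL'$.

Proposition \ref{reduction} gives a nonzero polynomial $P$ that vanishes on the
curves of $\cL'$. We may take $P$ squarefree. Its degree $e$ satisfies
\begin{equation}\label{degreeP}
e\le\frac{|\cL'|}{\lambda A}\le\frac{\min(A,p)}{\lambda}.
\end{equation}
Each curve of $\cL'$ lies in the zero set of an irreducible factor of $P$, and
the degrees of these factors add up to $e$. So there is a factor $T$, of degree
$d$, for which the number $m$ of curves of $\cL'$ in $Z=Z(T)$ satisfies
\begin{equation}\label{many}
m\ge d\,|\cL'|/e\ge\lambda Ad.
\end{equation}
In particular, $m\ge A$. By \eqref{degreeP} we have $Ed<p$, so Corollary
\ref{dichotomy} applies to $T$.

Suppose that alternative (b) holds, and put $H=G\cdot(P/T)$. Then $T\nmid H$, and
\[
\deg H\le Me\le MA/\lambda<\lambda A.
\]
The polynomial $H$ vanishes wherever two curves of $\cL'$ meet. Indeed, if both
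curves lie in $Z$, then $G$ vanishes there, and otherwise one of them lies in
$Z(P/T)$. Thus $H$ has more than $B>D\deg H$ zeros on each curve of $\cL'$, and
so it vanishes on all of them. Theorem \ref{bezout}(b) now gives
$m\le d\deg H<\lambda Ad$, contradicting \eqref{many}. Hence alternative (a)
holds: $Z$ has degree at most $12D^2$ and is doubly ruled by $\cC$.

It remains to see that $Z$ is defined over $k$. Apply a $k$-linear map $K\to k$
to the coefficients of $T$, chosen so that the result $T'$ is nonzero. This
operation preserves every ideal generated by polynomials over $k$. So $T'$
vanishes on the $m$ curves of $\cL'$ in $Z$. We have $\deg T'\le d$, and $m>d^2$
by \eqref{degreeP} and \eqref{many}. By Theorem \ref{bezout}(b), $T'$ is a scalar
multiple of $T$.
\end{proof}

\begin{rem}
If the double ruling is not required, as in Theorem \ref{GZthm}, then one can use
Proposition \ref{key} in place of Corollary \ref{dichotomy} and take
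$M=M_0=O(D^9)$. The proof then needs neither Chevalley's theorem nor the Chow
variety, and it gives $C_2=O(D^{17/2})$.
\end{rem}

\appendix
\section{Degree reduction}\label{reductionSec}
\begin{proof}[Proof of Proposition \ref{reduction}]
Put $e=\lfloor3D^4n/B\rfloor$ and $b=\lceil B/D^2\rceil$. Fix $\gamma\in\cL$. For
each rich point on $\gamma$, choose another curve of $\cL$ through that point. By
Theorem \ref{bezout}(c), no curve is chosen more than $D^2$ times. So there are
distinct curves $\gamma_1,\dots,\gamma_b\in\cL\setminus\{\gamma\}$ and distinct
points $z_i\in\gamma\cap\gamma_i$. Fix such a choice for every $\gamma$.

Order $\cL$ uniformly at random. The number $j(\gamma)$ of the curves $\gamma_i$
that precede $\gamma$ is uniformly distributed on $\{0,\dots,b\}$. On each
$\gamma$, mark $\max(De+1-j(\gamma),0)$ points other than $z_1,\dots,z_b$. The
expected number of marks is at most
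\[
\frac{n}{b+1}\binom{De+2}{2}\le\frac{D^4n}{B}\binom{e+2}{2}
<\frac{e+3}{3}\binom{e+2}{2}=\binom{e+3}{3}.
\]
Fix an order with fewer than $\binom{e+3}{3}$ marks. Some nonzero polynomial $P$
of degree at most $e$ vanishes at all the marked points. If $P$ vanishes on every
curve that precedes $\gamma$, then it vanishes at $j(\gamma)$ of the points $z_i$
as well as at the points marked on $\gamma$. These are at least $De+1$ points of
$\gamma$, so $P$ vanishes on $\gamma$ by Theorem \ref{bezout}(a). By induction
along the order, $P$ vanishes on every curve of $\cL$.
\end{proof}

\end{document}
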